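# Narrow coverings and limits of Boolean values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subset of ${}^\omega\kappa$ is narrow in a coordinate if it has few points on each line in that direction. Dougherty proved that, if ${}^\omega\kappa$ cannot be covered by $F_\sigma$ (or Borel) sets, one narrow in each coordinate, then this remains true after adding any number of Cohen or random reals. Starting from a partition cardinal, he deduced the consistency of a hypothesis used by Mrówka in dimension theory.

We give a short proof of these results. One induction replaces the four separate arguments for the preservation theorem, and it needs neither Borel codes nor supports. It works because the Cohen algebra, like a measure algebra, has a metric in which decreasing sequences converge to their infima. An independent argument extends the $F_\sigma$ case to all forcing notions with the countable chain condition.

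## 1. Introduction

Suppose that $\prec$ well-orders the real line in type $\omega_1$. The set $\{(x,y): x\prec y\}$ is countable on every horizontal line, and its complement is countable on every vertical line. By Fubini's theorem, such sets cannot be Borel in the usual topology of the plane, but they are clopen if the line is made discrete. This example of Sierpiński has analogues in every finite dimension, where the only obstruction is the size of the factors; see Kuratowski [8] and the survey by Simms [10].

With infinitely many discrete factors, the topology becomes a real restriction. Mrówka's hypothesis $S(\aleph_0)$ says that the $\omega$'th power of a discrete space of size $2^{\aleph_0}$ is not the union of $F_\sigma$ sets $A_n$, where $A_n$ is countable on each line in the $n$'th direction. From it he obtained a metrizable space of small inductive dimension zero with no completion of that dimension [9]. Dougherty [3] proved that $S(\aleph_0)$, and even its Borel version, is consistent relative to a cardinal $\kappa\to(\omega_1+\omega)^{<\omega}$. He also showed that its consistency implies that of a cardinal $\kappa\to(\omega)^{<\omega}$.

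The main step is a preservation theorem for Cohen and random forcing [3, Theorem 4.1]. A covering in the extension is pulled back by replacing each name $\dot A$ with the set of ground model points that can be forced into $\dot A$. The difficulty is to show that this set is no more complicated than $\dot A$. In [3] there is a separate proof for each of the two forcing notions and each of the classes $F_\sigma$ and Borel. The Borel proofs use universal codes of a special form, and the Cohen proofs track countable supports that vary with the point. I know of no other proof in the literature.

Here we study the map $x\mapsto\|x\in\dot A\|$, regarded as a map into the Boolean algebra itself. For a suitable metric on the algebra, each step up the Borel hierarchy becomes one pointwise limit, and the classical fact about limits of measurable functions finishes the proof. The two forcing notions differ only in the choice of metric.

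The method of pulling back a covering is Dougherty's. For measure algebras, our induction is a reworking of his, which follows the measure of $\|x\in\dot A\|$. The new ingredient is the metric on the Cohen algebra. The combinatorial fact behind it is closely related to Dow's endowment lemma [4], which has long been used to treat Cohen and random reals alike (see Kada [6]).

Section 2 contains the definitions. Section 3 gives the two known implications involving partition cardinals, with proofs, so that no result of [3] has to be assumed. Section 4 proves the preservation theorem and derives the consistency result. Section 5, which is not needed for these, treats $F_\sigma$ coverings under other forcing notions, and Section 6 lists some questions.

## 2. Definitions and Basic Results

We work in ZFC and mostly follow the notation of [3]. For forcing and constructibility, see Jech [5]. The space ${}^\omega\kappa$ has the product topology with $\kappa$ discrete. For a finite sequence $s$, let $N_s$ be the set of points extending $s$.

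**Definition 2.1.** A *line in direction $n$* is a set of the form $\{y\in{}^\omega\kappa : y(m)=x(m)\text{ for all }m\ne n\}$. A set is *$\lambda$-narrow in direction $n$* if it has fewer than $\lambda$ points on each such line. A *$\lambda$-narrow covering* is a sequence $\langle A_n:n<\omega\rangle$ with union ${}^\omega\kappa$ in which each $A_n$ is $\lambda$-narrow in direction $n$. We write $NNC(\kappa,\lambda,S)$ if there is no such covering by sets of class $S$.

Thus $S(\aleph_0)$ is $NNC(2^{\aleph_0},\aleph_1,F_\sigma)$. For the classes considered here, $NNC(\kappa,\lambda,S)$ implies $NNC(\kappa',\lambda,S)$ for $\kappa'\ge\kappa$, because a covering can be restricted to a subspace.

As usual, $\Sigma^0_1$ is the class of open sets and $\Pi^0_\alpha$ consists of the complements of $\Sigma^0_\alpha$ sets. For $1<\alpha<\omega_1$, the class $\Sigma^0_\alpha$ consists of the countable unions of sets from the classes $\Pi^0_\beta$ with $1\le\beta<\alpha$. So $\Sigma^0_2=F_\sigma$. An open set $A$ is an increasing union of clopen sets, the $m$'th of which depends only on the first $m$ coordinates:
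$$A=\bigcup_{m<\omega}\{x: N_{x\restriction m}\subseteq A\}.\tag{2.1}$$
Hence the classes $\Sigma^0_\alpha$ and $\Pi^0_\alpha$ increase with $\alpha$ and are closed under finite unions.

A map from ${}^\omega\kappa$ to a metric space is *$\Sigma^0_\alpha$-measurable* if the inverse image of every open set is $\Sigma^0_\alpha$. The next fact is classical (see [7, §24]). We include the proof to make clear that separability is not needed.

**Lemma 2.2.** *A pointwise limit of a sequence of $\Sigma^0_\beta$-measurable maps is $\Sigma^0_{\beta+1}$-measurable.*

*Proof.* Let $f=\lim_k f_k$ and let $U$ be open. Let $F_i$ be the closed set of points at distance at least $2^{-i}$ from every point outside $U$. Then
$$f^{-1}[U]=\bigcup_{i,j<\omega}\ \bigcap_{k\ge j}f_k^{-1}[F_i],$$
and each of the intersections is $\Pi^0_\beta$. ∎

## 3. Partition Cardinals

Recall that $\kappa\to(\alpha)^{<\omega}$ means that every $f:[\kappa]^{<\omega}\to2$ has a *homogeneous* set of order type $\alpha$, that is, a set $H$ such that $f$ is constant on each $[H]^m$.

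The first result is from [3, Corollary 3.2], where the idea is credited to Silver. We arrange the proof so that only two colors are used.

**Theorem 3.1.** *If $\lambda$ is an infinite cardinal and $\kappa\to(\lambda+\omega)^{<\omega}$, then $NNC(\kappa,\lambda,\mathrm{Borel})$.*

*Proof.* Let Borel sets $A_n$ cover ${}^\omega\kappa$. By (2.1), they lie in the $\sigma$-algebra generated by some sets $C_0,C_1,\dots$, where $C_i$ depends only on the first $m_i$ coordinates. We may take $m_0<m_1<\cdots$. Give a subset of $\kappa$ of size $m_i$ the color 1 if its increasing enumeration $s$ satisfies $N_s\subseteq C_i$. Give all other finite sets the color 0.

Let $H$ be homogeneous of type $\lambda+\omega$, and let $Z$ be the set of strictly increasing $\omega$-sequences from $H$. Each $C_i$ either includes $Z$ or is disjoint from it. The sets with this property form a $\sigma$-algebra, so some $A_n$ includes $Z$. Use the first $n$ members of $H$ as the coordinates below $n$, and the last $\omega$ members as the coordinates above $n$. Any of the $\lambda$ remaining members can serve as coordinate $n$, so $A_n$ is not $\lambda$-narrow in direction $n$. ∎

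The converse is obtained in [3] from work of Devlin [1] and Devlin and Paris [2] on free subsets. The proof below combines Dougherty's covering with the known condensation argument.

**Theorem 3.2.** *If $NNC(\kappa,\aleph_1,\mathrm{open})$, then $\kappa\to(\omega)^{<\omega}$ holds in $L$.*

*Proof.* Let $f:[\kappa]^{<\omega}\to2$ belong to $L_\gamma$, where $\gamma$ is a regular uncountable cardinal. For $W\subseteq\kappa$, let $h(W)\prec L_\gamma$ consist of the elements definable from $f$ and finitely many members of $W$. The set
$$A_n=\{x: x(n)\in h(\{x(m):m\ne n\})\}$$
is open and $\aleph_1$-narrow in direction $n$. So some $x$ lies in no $A_n$.

Let $\pi_n:h(\{x(m):m\ge n\})\to L_{\gamma_n}$ be the transitive collapse. The maps $\pi_n\circ\pi_{n+1}^{-1}$ are elementary, so $\gamma_n$ is nonincreasing in $n$, and $\pi_n(f)$ is nonincreasing in the order $<_L$. Fix $n$ with $\gamma_n=\gamma_{n+1}$ and $\pi_n(f)=\pi_{n+1}(f)$, and call the latter function $g$. Then $j=\pi_n\circ\pi_{n+1}^{-1}$ embeds $L_{\gamma_n}$ in itself, fixes $g$ and $\pi_n(\kappa)$, and omits $\pi_n(x(n))$ from its range. Hence $j$ has a critical point $\delta_0$, and the ordinals $\delta_i=j^i(\delta_0)$ form an increasing sequence below $\pi_n(\kappa)$.

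For $i_0<\dots<i_k$ we have
$$g(u\cup\{\delta_{i_0},\dots,\delta_{i_k}\})=g(u\cup\{\delta_{i_0+1},\dots,\delta_{i_k+1}\})\quad\text{for all finite }u\subseteq\delta_{i_0}.$$
When $i_0=0$, this holds because $j$ fixes $g$ and $u$. The general case follows by applying $j^{i_0}$ to that first-order statement. Every $m$-element set of $\delta_i$'s arises from $\{\delta_0,\dots,\delta_{m-1}\}$ by such shifts of final segments. So $\{\delta_i:i<\omega\}$ is homogeneous for $g$, and its inverse image under $\pi_n$ is homogeneous for $f$. The tree of finite increasing sequences with range homogeneous for $f$ is therefore ill-founded. By absoluteness it has a branch in $L$. ∎

## 4. Cohen and Random Forcing

A *measure algebra* is a complete Boolean algebra with a strictly positive, countably additive probability measure. Random reals are added by such an algebra. A *Cohen algebra* is the completion of the set $\mathrm{Fn}(\theta,2)$ of finite partial functions from some set $\theta$ to $2$, ordered by reverse inclusion. Both kinds of algebra have the countable chain condition.

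**Theorem 4.1** (Dougherty). *Let $\mathbb B$ be a Cohen algebra or a measure algebra, and let $\kappa$ and $\lambda$ be cardinals with $\operatorname{cf}\lambda>\omega$. Let $S$ be the class of Borel sets or one of the classes $\Sigma^0_\alpha$, such as $F_\sigma$. If $NNC(\kappa,\lambda,S)$ holds, then it holds in every generic extension by $\mathbb B$.*

**Corollary 4.2** (Dougherty). *If $(\exists\kappa)\,\kappa\to(\omega_1+\omega)^{<\omega}$ is consistent with ZFC, then so is $NNC(2^{\aleph_0},\aleph_1,\mathrm{Borel})$, and hence so is $S(\aleph_0)$. If $S(\aleph_0)$ is consistent with ZFC, then so is $(\exists\kappa)\,\kappa\to(\omega)^{<\omega}$.*

*Proof.* Given $\kappa\to(\omega_1+\omega)^{<\omega}$, add $\kappa$ Cohen or random reals. By Theorems 3.1 and 4.1, $NNC(\kappa,\aleph_1,\mathrm{Borel})$ holds in the extension, where $2^{\aleph_0}\ge\kappa$. The second assertion follows from Theorem 3.2, since open sets are $F_\sigma$. ∎

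To prove Theorem 4.1 we work in the ground model, writing $X$ for its ${}^\omega\kappa$. We write $\|\varphi\|$ for the Boolean value of $\varphi$ and $-b$ for the complement of $b$. "Forced" means forced with value 1. The next definition and lemma come from [3].

**Definition 4.3.** If $\dot A$ is a name for a subset of ${}^\omega\kappa$, its set of *potential members* is
$$\operatorname{pot}(\dot A)=\{x\in X:\|x\in\dot A\|\ne0\}.$$

**Lemma 4.4.** *Let $\mathbb B$ be any complete Boolean algebra with the countable chain condition, and let $\operatorname{cf}\lambda>\omega$. If $\dot A$ is forced to be $\lambda$-narrow in direction $n$, then $\operatorname{pot}(\dot A)$ is $\lambda$-narrow in direction $n$.*

*Proof.* Let $\ell\subseteq X$ be a line in direction $n$. The cardinal $|\ell\cap\dot A|$ has only countably many possible values, so they are bounded by an infinite cardinal $\lambda'<\lambda$. Let $\dot e$ name a function from $\lambda'$ to $\ell$ whose range includes $\ell\cap\dot A$. Each $\dot e(\xi)$ has countably many possible values, and every point of $\ell\cap\operatorname{pot}(\dot A)$ is a possible value of some $\dot e(\xi)$. So there are at most $\lambda'$ such points. ∎

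It remains to compute the complexity of $\operatorname{pot}(\dot A)$. A $\Pi^0_\alpha$ set is the complement of an increasing union of simpler sets, so we want to express this operation on Boolean values as a limit.

**Lemma 4.5.** *Let $\mathbb B$ be a Cohen algebra or a measure algebra. There are a metric on $\mathbb B$ and continuous maps $\nu_k:\mathbb B\to\mathbb B$ such that, whenever $a_0\le a_1\le\cdots$,*
$$\lim_{k\to\infty}\nu_k(a_k)=-\bigvee_k a_k .$$

*Proof.* For a measure algebra with measure $\mu$, take $d(a,b)=\mu(a\mathbin\triangle b)$ and $\nu_k(a)=-a$.

For a Cohen algebra, regard $\mathrm{Fn}(\theta,2)$ as a dense subset of $\mathbb B$, and put
$$D_k(b)=\{p\in\mathrm{Fn}(\theta,2): |p|\le k,\ p\le b\}.$$
By density, the sets $D_k(b)$ determine $b$. So we get a metric by setting $d(a,b)=2^{-k}$ for $a\ne b$, where $k$ is least with $D_k(a)\ne D_k(b)$. The map
$$\nu_k(b)=-\bigvee D_k(b)$$
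is locally constant. If $a_0\le a_1\le\cdots$, then the sets $D_k(a_k)$ increase, and their union consists of all conditions lying below some $a_k$. Hence the sequence $\nu_k(a_k)$ decreases, with infimum $-\bigvee_k a_k$. It now suffices to show that every decreasing sequence $b_0\ge b_1\ge\cdots$ converges to its infimum $b$.

Fix $k$. The sets $D_k(b_m)$ decrease and have intersection $D_k(b)$, so we must show that they are eventually constant. If they are not, choose
$$p_m\in D_k(b_m)\setminus D_k(b_{m+1})$$
for infinitely many $m$. These conditions have size at most $k$, so there is a condition $r$, maximal under inclusion, such that $J=\{m: r\subseteq p_m\}$ is infinite. By maximality, a pair outside $r$ belongs to $p_m$ for only finitely many $m\in J$.

Let $q\supseteq r$ be any condition. If $p_m$ is incompatible with $q$, then $p_m$ contains one of the finitely many pairs $(\xi,1-q(\xi))$, and none of these is in $r$. So $q$ is compatible with $p_m$ for all large $m\in J$, and hence with every $b_i$. Since $q$ was arbitrary, $r\le b_i$ for all $i$. But then $p_m\le r\le b_{m+1}$ for $m\in J$, contrary to the choice of $p_m$. ∎

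For decreasing sequences with infimum $0$, the convergence just proved is a form of Dow's lemma [4]. From here on, the two kinds of algebra need not be distinguished. Give $\mathbb B$ the metric of Lemma 4.5.

**Lemma 4.6.** *Let $1\le\alpha<\omega_1$, and suppose that $\dot A$ is forced to be a $\Sigma^0_\alpha$ subset of ${}^\omega\kappa$. Then there are $\Sigma^0_\alpha$-measurable maps $f_m:X\to\mathbb B$ such that, for every $x\in X$,*
$$f_0(x)\le f_1(x)\le\cdots\qquad\text{and}\qquad\|x\in\dot A\|=\bigvee_m f_m(x).$$
*In particular, $\operatorname{pot}(\dot A)=\bigcup_m f_m^{-1}[\mathbb B\setminus\{0\}]$ is $\Sigma^0_\alpha$.*

*Proof.* We use induction on $\alpha$. For $\alpha=1$, take the locally constant maps $f_m(x)=\|N_{x\restriction m}\subseteq\dot A\|$.

For $\alpha>1$, fix ordinals $1\le\beta_0\le\beta_1\le\cdots<\alpha$ such that every ordinal below $\alpha$ is at most some $\beta_m$. Every $\Sigma^0_\alpha$ set is an increasing union of sets $C_m\in\Pi^0_{\beta_m}$: write it as a countable union of pieces from lower $\Pi^0$ classes, and let $C_m$ be the union of those among the first $m$ pieces that are $\Pi^0_{\beta_m}$. Choose names $\dot C_m$ forced to represent $\dot A$ in this way, and put
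$$f_m(x)=\|x\in\dot C_m\|.$$
These maps increase and have the required supremum.

Fix $m$. The induction hypothesis, applied to the complement of $\dot C_m$, gives $\Sigma^0_{\beta_m}$-measurable maps $g_0\le g_1\le\cdots$ with supremum $-f_m$. By Lemma 4.5,
$$f_m(x)=\lim_{k\to\infty}\nu_k(g_k(x))\qquad\text{for all }x\in X.$$
Each $\nu_k\circ g_k$ is $\Sigma^0_{\beta_m}$-measurable, since $\nu_k$ is continuous. By Lemma 2.2, $f_m$ is $\Sigma^0_{\beta_m+1}$-measurable, and $\beta_m+1\le\alpha$. ∎

*Proof of Theorem 4.1.* Suppose that some $p\ne0$ forces $\langle\dot A_n:n<\omega\rangle$ to be a $\lambda$-narrow covering by sets of class $S$. In the Borel case, since $\omega_1$ is preserved, we can strengthen $p$ so that it forces all the $\dot A_n$ to be $\Sigma^0_\alpha$ for one fixed $\alpha<\omega_1$. Alter the names so that $-p$ forces them to be empty. By Lemmas 4.4 and 4.6, $\operatorname{pot}(\dot A_n)$ is $\lambda$-narrow in direction $n$ and is $\Sigma^0_\alpha$. These sets cover $X$, because $\bigvee_n\|x\in\dot A_n\|\ge p$ for every $x\in X$. So $NNC(\kappa,\lambda,S)$ fails in the ground model. ∎

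## 5. Other Forcing Notions

Lemma 4.6 does not follow from the countable chain condition alone. Dougherty [3, end of §4] showed that any subset of $X$ is the set of potential members of a closed set in some c.c.c. extension. However, a covering need not use all of the potential members, and for $F_\sigma$ coverings this is enough freedom. The rank used below is the familiar one from Hausdorff's analysis of $\Delta^0_2$ sets.

**Theorem 5.1.** *If $\operatorname{cf}\lambda>\omega$, then $NNC(\kappa,\lambda,F_\sigma)$ is preserved by every forcing with the countable chain condition.*

*Proof.* Suppose that some condition forces $\langle\dot A_n:n<\omega\rangle$ to be a $\lambda$-narrow $F_\sigma$ covering, and work below that condition. Fix a function $k\mapsto n(k)$ taking each natural number as a value infinitely often. Choose names $\dot C_k$ for closed sets such that $\dot A_n$ is forced to equal $\bigcup\{\dot C_k:n(k)=n\}$.

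In the extension, for $s\in{}^{<\omega}\kappa$, let $c(s)$ be the least $k$ such that $C_k$ meets $N_s$. For each point $x$, the sequence $c(x\restriction m)$ is nondecreasing and is eventually equal to the least $k$ with $x\in C_k$. We can therefore define, by well-founded recursion,
$$\rho(s)=\sup\{\rho(t)+1: t\supseteq s,\ c(t)>c(s)\}.$$
If $s\subseteq t$, then $\rho(t)\le\rho(s)$, and equality implies $c(t)=c(s)$.

In the ground model, let $\xi(s)$ be the least possible value of $\dot\rho(s)$. Choose a condition $p_s$ which forces $\dot\rho(s)=\xi(s)$ and decides $\dot c(s)$, say as $k_s$. If $s\subseteq t$, then $p_s$ forces
$$\xi(t)\le\dot\rho(t)\le\dot\rho(s)=\xi(s).$$
So $\xi(t)\le\xi(s)$, and in the case of equality $p_s$ forces $\dot c(t)=k_s$. Put
$$E_s=\{x\in N_s:\xi(x\restriction m)=\xi(s)\text{ for all }m\ge|s|\}.$$
These closed sets cover $X$, since a nonincreasing sequence of ordinals is eventually constant. If $x\in E_s$, then $p_s$ forces every neighborhood of $x$ to meet $\dot C_{k_s}$, so it forces $x\in\dot C_{k_s}$.

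Let $B_n=\bigcup\{E_s:n(k_s)=n\}$. The union over those $s$ of any one length is closed, because the sets $N_s$ for that length form a clopen partition. So $B_n$ is $F_\sigma$. Also $B_n\subseteq\operatorname{pot}(\dot A_n)$. By Lemma 4.4, the sets $B_n$ form a $\lambda$-narrow covering in the ground model. ∎

Thus, if $\kappa\to(\omega_1+\omega)^{<\omega}$, then $S(\aleph_0)$ holds in every c.c.c. extension in which $2^{\aleph_0}\ge\kappa$.

## 6. Open Problems

As far as I know, the following questions are open.

1. Does Theorem 5.1 hold with Borel sets in place of $F_\sigma$ sets? This is Problem 5 of [3].

2. Which complete Boolean algebras satisfy the conclusion of Lemma 4.5? The proof of Theorem 4.1 applies to all such algebras with the countable chain condition.

3. Where between the two bounds in Corollary 4.2 does the consistency strength of $S(\aleph_0)$ lie? Problem 2 of [3] is the corresponding question for Borel sets.
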